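\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Bb}{{\mathcal{B}}}
\newcommand{\Dd}{{\mathcal{D}}}
\newcommand{\Mm}{{\mathcal{M}}}
\newcommand{\Oo}{{\mathcal{O}}}
\newcommand{\Ss}{{\mathcal{S}}}
\newcommand{\G}{{\rm G}}
\newcommand{\KG}{{\rm K}}
\newcommand{\CG}{{\rm C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\om}{{\omega}}
\newcommand{\Om}{{\Omega}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\p}{{\partial}}
\newcommand{\im}{{\rm im}\,}
\newcommand{\ev}{{\rm ev}}
\newcommand{\inner}[2]{\langle #1, #2\rangle}

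\begin{document}

\title{Relative periodic orbits \\
       and Hamiltonian group actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cieliebak, Gaio, Mundet i Riera, and Salamon proved that an invariant
time-periodic Hamiltonian system has a contractible relative periodic
orbit on each nonempty central regular level of a proper moment map,
provided that the manifold is convex and symplectically aspherical.
We give a short proof which needs no analysis on spaces of connections,
no equivariant Euler class, and no Kirwan surjectivity.
It also covers singular levels.
\end{abstract}

\tableofcontents


\section{Introduction}

This paper is about Hamiltonian trajectories which close up modulo a
symmetry. Let $\G$ be a compact Lie group with an invariant inner
product on its Lie algebra $\g$. Let $\G$ act on a symplectic manifold
$(M,\om)$, with infinitesimal action $\xi\mapsto X_\xi$ and equivariant
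moment map $\mu:M\to\g$, and let $H_t=H_{t+1}$ be a smooth family of
$\G$-invariant functions on $M$. Our sign conventions are
$$
     \iota(X_\xi)\om=d\inner{\mu}{\xi},\qquad \iota(X_{H_t})\om=dH_t.
$$
A {\bf relative periodic orbit} consists of a path $y:\R\to M$ and an
element $g_0\in\G$ with
\begin{equation}\label{eq:per}
     \dot y+X_{H_t}(y)=0,\qquad y(t+1)=g_0y(t).
\end{equation}
It is {\bf contractible} if $\gamma^{-1}y$ is a contractible loop in $M$
for some smooth path $\gamma:\R\to\G$ with $\gamma(t+1)=g_0\gamma(t)$.

Let $\tau\in\g$ be central, that is, fixed by the adjoint action.
The hypotheses are those of Cieliebak--Gaio--Mundet--Salamon~\cite{CGMS},
except that the second one is needed only for the given $\tau$.
\begin{description}
\item[(H1)]
Preimages of compact sets under $\mu$ are compact.
\item[(H2)]
There are a $\G$-invariant $\om$-compatible almost complex structure $J$,
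a proper $\G$-invariant smooth function $f:M\to[0,\infty)$, and a
constant $c$ such that
$$
     \nabla^2f(v,v)+\nabla^2f(Jv,Jv)\ge0,\qquad
     df(x)JX_{\mu(x)-\tau}(x)\ge0
$$
whenever $f(x)\ge c$ and $v\in T_xM$. The Hessian $\nabla^2f$ is taken
in the metric $\om(\cdot,J\cdot)$.
\item[(H3)]
The integral of $\om$ over every smooth map $S^2\to M$ is zero.
\end{description}

\medskip
\noindent{\bf Theorem~A.}
{\it Let $\tau\in\mu(M)$ be central and suppose that $(H1-3)$ hold.
Then $\mu^{-1}(\tau)$ contains a contractible relative periodic orbit
of $H$.}

\medskip
\noindent
For regular values $\tau$ this is Theorem~A of~\cite{CGMS}, restated
there as Theorem~8.3. Singular values are treated in~\cite{CGMS} when
$\G$ is abelian. The case of the trivial group is due to
Gromov~\cite{GRO}. Wu and Xu~\cite{WX} gave another proof for toric
manifolds, based on vortex Floer homology~\cite{XU} and a closed-open map.

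The proof in~\cite{CGMS} rests on the invariants constructed in that
paper from the symplectic vortex equations. It uses Uhlenbeck's
compactness theorem~\cite{UHL}, a local slice theorem for the gauge group,
regularity theory modulo gauge, the equivariant Euler class
of~\cite{CMS} to handle finite isotropy, and Kirwan's surjectivity
theorem~\cite{KIRWAN}. We keep the outline of that proof, which goes back
to Gromov: deform the constant solutions of an equation on $S^2$ by
turning on $H$ along a cylinder, and let the cylinder become long.
The following three observations remove all the ingredients just listed.
\begin{description}
\item[$\bullet$]
One may assume that $\G$ acts freely on $\mu^{-1}(\tau)$, by passing to
the fixed point set of a maximal isotropy group. After this, Sard's
theorem is enough for transversality.
\item[$\bullet$]
On the sphere the connection can be eliminated. In radial gauge it is
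an integral of $\mu(u)$. What remains is a compact perturbation of the
Cauchy--Riemann equation, coupled to an ordinary differential equation
for a loop in $\G$, and the only symmetry left is $\G$ itself.
We work in $W^{1,4}$ throughout. One identity gives the energy bound,
the maximum principle, and the nondegeneracy of the constant solutions.
\item[$\bullet$]
If the solutions disappeared during the deformation, then Stokes'
theorem would show that the symplectic quotient has volume zero.
\end{description}
The analytic results we quote are those of the nonequivariant theory:
the Calder\'on--Zygmund inequality, the Riemann--Roch theorem with the
complex orientation, and regularity and removal of singularities for
$J$-holomorphic curves. We do not construct the invariants
of~\cite{CGMS}, and do not discuss their computation in Theorems~B
and~C of that paper.

Each of the observations has antecedents. Sjamaar and Lerman~\cite{SL}
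described the strata of a singular symplectic quotient as regular
quotients of fixed point sets. Ginzburg and Lerman~\cite{GL} used a
minimal stratum to find relative periodic orbits near a relative
equilibrium. The vortex equations in radial (or temporal) gauge are
familiar as gradient flow equations~\cite{CGS,FR,XU}, and our energy
identity is a form of the one in~\cite{CGMS}. Proving a maximum principle
by integration is an idea known from Abouzaid--Seidel~\cite{AS}.
The last observation is the cobordism invariance of the reduced volume,
as in~\cite{GGK}.

Section~\ref{sec:free} contains the reduction to free actions.
Section~\ref{sec:eq} introduces the equations and shows that their
solution set is compact, and Section~\ref{sec:fredholm} shows that
solutions exist. Theorem~A is proved in Section~\ref{sec:periodic}.
There we also note that the reduction to free actions, combined with
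the Arnold conjecture, settles Conjecture~8.7 of~\cite{CGMS}.
Appendix~\ref{app:bubble} gives the usual bubbling argument in the form
that we need.


\section{Reduction to free actions}\label{sec:free}

Since $\tau$ is central, $\mu-\tau$ is again an equivariant moment map.
So we assume $\tau=0$ and write
$$
     Z:=\mu^{-1}(0),\qquad S^1:=\R/\Z.
$$
A contractible relative periodic orbit in $Z$ exists if and only if there
are smooth loops $x:S^1\to Z$ and $\xi:S^1\to\g$ such that $x$ is
contractible in $M$ and
\begin{equation}\label{eq:loop}
     \dot x+X_\xi(x)+X_{H_t}(x)=0.
\end{equation}
The correspondence is $y=\gamma x$ and $\xi=\gamma^{-1}\dot\gamma$.

\begin{lemma}\label{le:free}
Suppose that $Z$ is compact and nonempty. Then there are a connected
symplectic submanifold $M'\subset M$, closed as a subset, and a compact
connected Lie group $\G'$ with Lie algebra $\g'\subset\g$, with the
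following properties.
\begin{description}
\item[(i)]
The vector fields $X_\xi$, $\xi\in\g'$, generate an action of $\G'$ on $M'$.
Moreover, $\mu(M')\subset\g'$ and $\mu|_{M'}$ is a moment map for this action.
\item[(ii)]
$Z\cap M'$ is nonempty and $\G'$ acts freely on it.
\item[(iii)]
$H_t|_{M'}$ is $\G'$-invariant and $X_{H_t}$ is tangent to $M'$.
\item[(iv)]
Each of the hypotheses $(H1-3)$ passes from $M$ to $M'$.
\end{description}
\end{lemma}

\begin{proof}
By the slice theorem for compact groups~\cite{BREDON}, only finitely many
conjugacy classes of isotropy groups occur on the compact set $Z$.
Choose $x_0\in Z$ so that its isotropy group $\KG$ has the largest possible
dimension and, subject to this, the largest number of components.
Then every point of $Z$ fixed by $\KG$ has isotropy group equal to $\KG$.

Let $M'$ be the component of $x_0$ in the fixed point set of $\KG$.
It is a submanifold whose tangent vectors are the $\KG$-fixed ones.
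Hence it is almost complex for every invariant compatible $J$, and so
symplectic. It is totally geodesic for every invariant metric, and every
invariant vector field is tangent to it.

Let $\CG$ be the identity component of the centralizer of $\KG$.
It preserves $M'$, and its Lie algebra $\fc$ consists of the $\KG$-fixed
elements of $\g$. The subgroup $\CG\cap\KG$ is central in $\CG$ and acts
trivially on $M'$. Put
$$
     \G':=\CG/(\CG\cap\KG)
$$
and identify its Lie algebra with the orthogonal complement $\g'$ of
$\fc\cap\fk$ in $\fc$, where $\fk$ is the Lie algebra of $\KG$.
Equivariance gives $\mu(M')\subset\fc$. For $\xi\in\fk$ the field $X_\xi$
vanishes on $M'$, so $\inner{\mu}{\xi}$ is constant on $M'$, and its value
at $x_0$ is zero. Hence $\mu(M')\subset\g'$, which proves~(i).
Assertion~(ii) follows from the choice of $\KG$, and~(iii) from the
invariance of $H_t$. Hypotheses $(H1)$ and $(H3)$ clearly pass to $M'$.
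So does $(H2)$, with $f$ and $J$ restricted, because $M'$ is totally
geodesic and the moment map is unchanged.
\end{proof}

A solution of~(\ref{eq:loop}) for $(M',\G')$ is also one for $(M,\G)$.
Moreover, $H$ may be multiplied by an invariant cutoff function equal
to one near $Z$. So it suffices to prove Theorem~A under the following
assumptions, which are in force, together with $(H1-3)$, until the end
of its proof:
$$
     \mbox{\it $M$ and $\G$ are connected, $\G$ acts freely on $Z$,
     and $H$ has compact support.}
$$
Write $\dim M=2n$. Then $Z$ is a closed manifold of dimension $2n-\dim\G$,
and $\om|_Z$ descends to a symplectic form $\bar\om$ on the manifold
$Z/\G$, of dimension $2m:=2n-2\dim\G$.

Since $\mu$ is proper, there is an $\eps>0$ such that $\G$ acts freely on
the compact set $\{|\mu|^2\le\eps\}$. Increase the constant $c$ in $(H2)$
until
$$
     M_0:=\{f\le c\}
$$
contains this set and the supports of all $H_t$. Put
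$$
     \|H\|:=\int_0^1(\max H_t-\min H_t)\,dt.
$$


\section{The equations}\label{sec:eq}

\subsection{The setup}

Fix a number $T>\|H\|/\eps$. On $S^2=\C\cup\{\infty\}$ we use the
coordinates $z=e^{2\pi(s+it)}$. The circle $s=T$ divides $S^2$ into two
closed discs $D_-\ni0$ and $D_+\ni\infty$. The {\bf neck} is the cylinder
$N:=[0,T]\times S^1\subset D_-$, and $\chi_N$ denotes its characteristic
function.

A {\bf configuration} is a pair $(g,u)$, where $g\in W^{1,4}(S^1,\G)$ and
$u$ consists of two maps $u_\pm\in W^{1,4}(D_\pm,M)$, such that
\begin{equation}\label{eq:jump}
     g(0)=1,\qquad u_+(T,t)=g(t)u_-(T,t).
\end{equation}
For fixed $g$ the maps $u$ are the $W^{1,4}$-sections of the bundle over
$S^2$ with fibre $M$ and clutching function $g$. One passes from $g$ to a
nearby loop $\exp(\eta)g$ by multiplying $u_+$ with $\exp(\beta(s)\eta(t))$,
where $\beta$ is a compactly supported cutoff function with $\beta(T)=1$.
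Thus the configurations form a Banach manifold, fibred over the group of
based loops, in which the smooth configurations are dense. Let $\Bb$ be
the component containing the constant configurations $(1,x)$, $x\in M$.
The group $\G$ acts smoothly on $\Bb$ by $k\cdot(g,u):=(kgk^{-1},ku)$.

To a configuration we associate the continuous function
$$
     \Psi:N\to\g,\qquad \Psi(s,t):=-\int_0^s\mu(u_-(r,t))\,dr.
$$
For $0\le\lambda\le1$ consider the $\G$-equivariant equations
\begin{equation}\label{eq:main}
     \p_su+J\Bigl(\p_tu+\chi_N\bigl(X_\Psi(u)+\lambda X_{H_t}(u)\bigr)\Bigr)=0,
     \qquad g^{-1}\dot g=\Psi(T,\cdot).
\end{equation}
They are to hold almost everywhere. Outside the neck the first equation
says that $u$ is $J$-holomorphic. Let $\Mm_\lambda\subset\Bb$ be the set
of solutions, and let $\Mm\subset[0,1]\times\Bb$ be the union of the sets
$\{\lambda\}\times\Mm_\lambda$.

\begin{remark}\rm
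The form $\chi_N\Psi\,dt$ on $D_-$ and the zero form on $D_+$ define a
connection on the bundle with clutching function $g$. In these
terms~(\ref{eq:main}) are the perturbed vortex equations of~\cite{CGMS}
for the degenerate area form $\chi_N\,ds\wedge dt$. This interpretation
will not be needed.
\end{remark}


\subsection{Energy and convexity}

By an {\bf equivariant pair} $(\sigma,\nu)$ we mean a closed invariant
$2$-form $\sigma$ on $M$ and an equivariant map $\nu:M\to\g$ such that
$\iota(X_\xi)\sigma=d\inner{\nu}{\xi}$ for all $\xi\in\g$.
The next lemma is the known gauge invariance of the equivariant symplectic
action (compare~\cite{ZIL}). Integrals over $S^2$ are sums of
integrals over $D_-$ and $D_+$.

\begin{lemma}\label{le:action}
If $(\sigma,\nu)$ is an equivariant pair and $(g,u)\in\Bb$, then
$$
     \int_{S^2}u^*\sigma=\int_0^1\inner{\nu(u_-(T,t))}{g^{-1}\dot g}\,dt.
$$
\end{lemma}

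\begin{proof}
Both sides are continuous on $\Bb$ and vanish on constant configurations.
So it suffices to compare their derivatives along a smooth path of smooth
configurations, with parameter $r$. Put $x:=u_-(T,\cdot)$,
$a:=g^{-1}\p_rg$, and $b:=g^{-1}\p_tg$, so that $\p_rb=\p_ta+[b,a]$.
By Stokes' theorem, (\ref{eq:jump}), and the invariance of $\sigma$,
\begin{align*}
     \frac{d}{dr}\int_{S^2}u^*\sigma
&=   \int_0^1\Bigl(\sigma(\p_rx,\p_tx)
     -\sigma(\p_rx+X_a,\p_tx+X_b)\Bigr)\,dt\\
&=   \int_0^1\Bigl(\inner{\p_r\nu(x)}{b}-\inner{\p_t\nu(x)}{a}
     +\inner{\nu(x)}{[b,a]}\Bigr)\,dt\\
&=   \frac{d}{dr}\int_0^1\inner{\nu(x)}{b}\,dt.\qedhere
\end{align*}
\end{proof}

Now let $(g,u)\in\Mm_\lambda$. The first equation in~(\ref{eq:main}) gives
$$
     \sigma(\p_su,J\p_su)=\sigma(\p_su,\p_tu)
     +\chi_N\Bigl(\lambda\sigma(\p_su,X_{H_t})-\inner{\p_s\nu(u)}{\Psi}\Bigr).
$$
Integrate this over $S^2$, and integrate the last term by parts in $s$.
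We have $\Psi(0,\cdot)=0$, $\Psi(T,\cdot)=g^{-1}\dot g$, and
$\p_s\Psi=-\mu(u)$. By Lemma~\ref{le:action} the boundary term cancels
the integral of $u^*\sigma$. The result is the {\bf energy identity}
\begin{equation}\label{eq:energy}
     \int_{S^2}\sigma(\p_su,J\p_su)+\int_N\inner{\nu(u)}{\mu(u)}
     =\lambda\int_N\sigma(\p_su,X_{H_t}(u)).
\end{equation}
Here and below functions are integrated with respect to $ds\,dt$.

\begin{proposition}\label{prop:apriori}
Every $(g,u)\in\Mm_\lambda$ satisfies
\begin{equation}\label{eq:bound}
     \int_{S^2}|\p_su|^2+\int_N|\mu(u)|^2\le\lambda\|H\|.
\end{equation}
The image of $u$ is contained in $M_0$ and includes a point with trivial
isotropy group.
\end{proposition}

\begin{proof}
Apply~(\ref{eq:energy}) to $(\om,\mu)$. Since
$\om(\p_su,X_{H_t})=-\p_s(H_t(u))$, we obtain~(\ref{eq:bound}).
Since $T>\|H\|/\eps$, there is a point of $N$ at which $|\mu(u)|^2<\eps$.
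The value of $u$ at this point has trivial isotropy and lies in $M_0$.

Choose a smooth function $h:\R\to\R$ with $h=0$ on $(-\infty,c]$ and
$h''>0$ on $(c,\infty)$. Put $\rho:=h\circ f$ and
$$
     \sigma:=-d(d\rho\circ J),\qquad \inner{\nu}{\xi}:=d\rho(JX_\xi).
$$
By Cartan's formula this is an equivariant pair. Since $\om$ is closed,
we have $(\nabla_{Jv}J)v=(\nabla_vJ)Jv$ (see~\cite[Appendix~C.7]{MS}), and
therefore $\sigma(v,Jv)=\nabla^2\rho(v,v)+\nabla^2\rho(Jv,Jv)$.
Hence $(H2)$ implies
$$
     \sigma(v,Jv)\ge h''(f)\bigl(df(v)^2+df(Jv)^2\bigr),\qquad
     \inner{\nu}{\mu}\ge0.
$$
For this pair the right hand side of~(\ref{eq:energy}) is zero, because
$\sigma$ vanishes on $M_0$ and $X_{H_t}$ vanishes elsewhere.
So $df(\p_su)=df(J\p_su)=0$ almost everywhere on the set where $f(u)>c$.
On that set $df(J\p_su)=df(\p_tu)$, by~(\ref{eq:main}) and the invariance
of $f$. Thus $\rho\circ u$ is constant on each disc. It is continuous
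across the circle $s=T$ and vanishes at some point, so it vanishes
identically.
\end{proof}


\subsection{Compactness}

\begin{proposition}\label{prop:compact}
The set $\Mm$ is compact.
\end{proposition}

\begin{proof}
Let $(\lambda_j,g_j,u_j)$ be a sequence in $\Mm$. Since $u_j$ takes values
in $M_0$, the functions $\Psi_j$ are uniformly bounded.
Define $w_j\in W^{1,4}_{\rm loc}(\C,M)$ to be $u_{j,-}$ for $s\le T$ and
$g_j^{-1}u_{j,+}$ for $s\ge T$. Then
\begin{equation}\label{eq:w}
     \p_sw_j+J\p_tw_j=
     \begin{cases}
     0,&s<0,\\
     -J\bigl(X_{\Psi_j}(w_j)+\lambda_jX_{H_t}(w_j)\bigr),&0<s<T,\\
     -JX_{\Psi_j(T,t)}(w_j),&s>T.
     \end{cases}
\end{equation}
The right hand side is uniformly bounded and so, by~(\ref{eq:bound}),
$dw_j$ is bounded in $L^2$ on compact sets. Hence Lemma~\ref{le:bubble}
applies to $w_j$ near every point of $\C$, and to the $J$-holomorphic maps
$u_{j,+}$ near $\infty$. By part~(i) of that lemma we may pass to a
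subsequence along which these maps converge locally uniformly and
$\lambda_j$ converges. Then $\Psi_j$ converges uniformly. It follows that
$g_j$ converges in $C^1$, and that the right hand side of~(\ref{eq:w})
converges locally uniformly. By part~(ii) of the lemma, $u_{j,\pm}$
converges in $W^{1,4}(D_\pm,M)$. The limit lies in $\Bb$ and
solves~(\ref{eq:main}).
\end{proof}


\section{Fredholm theory}\label{sec:fredholm}

\subsection{The linearized operator}

For $(g,u)\in\Bb$ let $E\to S^2$ be the complex vector bundle obtained by
gluing $u_-^*TM$ to $u_+^*TM$ by means of $g$. Its Chern number is zero,
because $\Bb$ is connected. Equations~(\ref{eq:main}) define a smooth
equivariant section $\Ss$ of the bundle over $[0,1]\times\Bb$ with fibres
$$
     L^4(S^2,\Lambda^{0,1}\otimes E)\oplus L^4(S^1,\g).
$$
At a point of $\Mm$ let $\Dd$ denote the vertical differential of $\Ss$ in
the direction of $\Bb$.

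We use the Riemann--Roch theorem in the following form
(see~\cite[Theorem~C.1.10 and Appendix~A.2]{MS}). A real linear
Cauchy--Riemann operator
$$
     D:W^{1,4}(S^2,E)\to L^4(S^2,\Lambda^{0,1}\otimes E)
$$
with $L^4$ coefficients is Fredholm of index $2n+2c_1(E)$. The linear
homotopy to its complex linear part orients its determinant line, and this
orientation is continuous in families. We also fix an orientation of $\g$.

\begin{lemma}\label{le:fredholm}
The operators $\Dd$ are Fredholm of index $2n-\dim\G$, and their
determinant line bundle over $\Mm$ has a natural orientation.
\end{lemma}

\begin{proof}
Let $\Dd'$ be the operator obtained by differentiating~(\ref{eq:main})
with $\Psi$ held fixed. The variation of $\Psi$ is bounded in $C^0$ by the
$C^0$-norm of the variation of $u$, and the inclusion $W^{1,4}\subset C^0$
is compact. Hence $\Dd-\Dd'$ is compact, and by linear homotopy it suffices
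to treat $\Dd'$.

This operator is triangular. The variations which fix $g$ form the subspace
$W^{1,4}(S^2,E)$, and $\Dd'$ maps it to the first summand by a real linear
Cauchy--Riemann operator $D$. The quotient by this subspace consists of the
variations $\eta g$ of $g$, where $\eta\in W^{1,4}(S^1,\g)$ and $\eta(0)=0$.
The induced map to the second summand is $\eta\mapsto g^{-1}\dot\eta g$.
It is injective, and $\zeta\mapsto\int_0^1g\zeta g^{-1}\,dt$ identifies its
cokernel with $\g$. So the index of $\Dd'$ is $2n-\dim\G$, and
$\det\Dd'\cong\det D\otimes\Lambda^{\max}\g^*$ is oriented.
\end{proof}

Let $\Bb^*\subset\Bb$ be the open set of configurations for which some value
of $u$ has trivial isotropy. The compact group $\G$ acts smoothly and freely
on it, so $\Bb^*\to\Bb^*/\G$ is a principal bundle over a Banach manifold.
The section $\Ss$ descends to a section $\bar\Ss$ over
$[0,1]\times\Bb^*/\G$. By Propositions~\ref{prop:apriori}
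and~\ref{prop:compact} its zero set is all of $\Mm/\G$, and is compact.
Its vertical differential $\bar\Dd$ in the direction of $\Bb^*/\G$ has
kernel $\ker\Dd/\g$ and the same cokernel as $\Dd$. Thus $\bar\Dd$ has
index $2m$. The orientations of $\det\Dd$ and $\g$ orient $\det\bar\Dd$,
and this is well defined on $\Mm/\G$ because $\G$ is connected.

\begin{lemma}\label{le:constant}
The set $\Mm_0$ consists of the constant configurations $(1,x)$ with
$x\in Z$, and $\Dd$ is onto at each of them. The resulting orientation of
$\Mm_0/\G=Z/\G$ agrees with that of $\bar\om^m$ up to a sign which is the
same on all components.
\end{lemma}

\begin{proof}
If $\lambda=0$ then~(\ref{eq:bound}) gives $\p_su=0$, and $\mu(u)=0$ on $N$.
Hence $\Psi=0$, $g=1$, and $u$ is a constant $x\in Z$. Conversely, these
constants are solutions.

Define $L:\g\to T_xM$ by $L\xi:=X_\xi(x)$. This map is injective with
isotropic image. A tangent vector to $\Bb$ at $(1,x)$ is a pair
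$(\eta,\hat u)$ with $\eta(0)=0$ and $\hat u_+=\hat u_-+L\eta$ along $s=T$.
It lies in $\ker\Dd$ if and only if
$$
     \p_s\hat u+J(\p_t\hat u+\chi_NL\psi)=0,\qquad
     \dot\eta=\psi(T,\cdot),\qquad
     \psi(s,t):=-\int_0^sd\mu(x)\hat u_-(r,t)\,dr.
$$
These are equations~(\ref{eq:main}) for the additive group $\g$, acting on
$T_xM$ by the translations $L\xi$ with the invariant moment map $d\mu(x)$.
The proof of~(\ref{eq:energy}) used neither $(H1-3)$ nor the compactness
of $\G$, so it applies to this action. As above it shows that $\eta=0$ and
that $\hat u$ is a constant in $\ker d\mu(x)=(\im L)^\om$. The dimension
of this space equals the index, so $\Dd$ is onto.

The operator $\Dd$ and its orientation are built from the Hermitian vector
space $T_xM$ and the map $L$ alone, and the preceding argument works for
every injective $L$ with isotropic image. Hence the induced orientation of
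$(\im L)^\om/\im L$ differs from the symplectic one by a sign which is
locally constant in $L$ and invariant under unitary isomorphisms. The path
$L(L^*L)^{-r/2}$, $0\le r\le1$, joins $L$ to an isometry with the same image.
Any two isometries with isotropic image differ by a unitary isomorphism,
since both send an orthonormal basis of $\g$ to a unitary frame.
So the sign does not depend on $x$.
\end{proof}


\subsection{Existence of solutions}

\begin{theorem}\label{thm:exist}
For every $T>\|H\|/\eps$ the set $\Mm_1$ is nonempty.
\end{theorem}

\begin{proof}
Suppose that $\Mm_1=\emptyset$. We reach a contradiction in two steps.

\medskip
\noindent{\bf Step~1.}
{\it There are a compact oriented manifold $W$, whose boundary is $Z/\G$
with the symplectic orientation, and a smooth map $W\to\Bb^*/\G$ which
extends the inclusion of the constant solutions.}

\medskip
\noindent
Smooth cutoff functions exist on $\Bb^*/\G$, because the fourth power of the
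$W^{1,4}$-norm is smooth. Since $\Mm/\G$ is compact, we can therefore choose
smooth sections $e_1,\dots,e_\ell$, of the same bundle as $\bar\Ss$, which
span the cokernel of $\bar\Dd$ at every point of $\Mm/\G$.
By Lemma~\ref{le:constant} we can take them to vanish for $\lambda=0$. Let
$$
     Y:=\Bigl\{(\lambda,b,p)\in[0,1)\times\Bb^*/\G\times\R^\ell\,\Big|\,
     \bar\Ss(\lambda,b)=\sum_ip_ie_i(\lambda,b)\Bigr\}.
$$
Its subset $\{p=0\}$ is the compact set $\Mm/\G$, and its subset
$\{\lambda=0\}$ is $Z/\G\times\R^\ell$. By the implicit function theorem,
an open neighbourhood $Y_1$ of $\Mm/\G$ in $Y$ is a manifold of dimension
$2m+1+\ell$ with boundary $Y_1\cap\{\lambda=0\}$. Along $\Mm/\G$ we have
$\Lambda^{\max}TY_1\cong\det\bar\Dd\otimes\Lambda^{\max}(\R\oplus\R^\ell)$,
and the orientation of this line bundle extends to an open neighbourhood
$Y_0$ with compact closure in $Y_1$.

The function $p$ has no zero on the compact set
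$\overline{Y_0}\setminus Y_0$. So the fibres of $p:Y_0\to\R^\ell$ over
sufficiently small values are compact, and each meets $\{\lambda=0\}$ in a
full copy of $Z/\G$. By Sard's theorem there is a regular value among them.
Let $W$ be its fibre. By Lemma~\ref{le:constant}, one of the two overall
signs for the orientation of $W$ induces the symplectic orientation on the
boundary.

\medskip
\noindent{\bf Step~2.}
{\it The form $\bar\om$ extends to a closed $2$-form on $W$.}

\medskip
\noindent
Let $P\to W$ be the pullback of the principal bundle $\Bb^*\to\Bb^*/\G$.
Evaluation of $u_-$ at the pole $z=0$ is a smooth equivariant map
$\ev:P\to M$, which restricts to the inclusion on $\p P=Z$. Choose an
equivariant $1$-form $\theta\in\Om^1(P,\g)$ which takes the value $\xi$ on
the vector field generated by $\xi\in\g$. The minimal coupling form
$$
     \Om:=\ev^*\om+d\inner{\mu\circ\ev}{\theta}
$$
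is closed and invariant. By Cartan's formula, its contraction with the vector
field generated by $\xi$ is
$d\inner{\mu\circ\ev}{\xi}-d\inner{\mu\circ\ev}{\xi}=0$. So $\Om$ descends
to $W$. Its restriction to $\p W$ is $\bar\om$, because $\mu$ vanishes on $Z$.

\medskip
\noindent
Stokes' theorem now gives $0<\int_{Z/\G}\bar\om^m=\int_Wd(\Om^m)=0$.
\end{proof}


\section{Relative periodic orbits}\label{sec:periodic}

\begin{proof}[Proof of Theorem~A]
The limiting argument follows~\cite[Section~8]{CGMS}. For each large integer
$j$, Theorem~\ref{thm:exist} provides a solution $(g_j,u_j)$
of~(\ref{eq:main}) with $\lambda=1$ and $T=j$. Its image lies in the compact
set $M_0$, which does not depend on $j$. By~(\ref{eq:bound}) and Fubini's
theorem there is an $s_j\in(0,j)$ such that the loop $x_j:=u_j(s_j,\cdot)$
is absolutely continuous and satisfies, with $\xi_j:=\Psi_j(s_j,\cdot)$,
$$
     \int_0^1\Bigl(|\dot x_j+X_{\xi_j}(x_j)+X_{H_t}(x_j)|^2
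     +|\mu(x_j)|^2\Bigr)\,dt\le\frac{\|H\|}{j}.
$$
This loop bounds the disc $u_j|_{\{s\le s_j\}}$. Define $\gamma_j:[0,1]\to\G$
by $\gamma_j^{-1}\dot\gamma_j=\xi_j$ and $\gamma_j(0)=1$, and put
$y_j:=\gamma_jx_j$. Then $y_j(1)=\gamma_j(1)y_j(0)$, and both
$\dot y_j+X_{H_t}(y_j)$ and $\mu(y_j)$ tend to zero in $L^2$.
By the Arzel\`a--Ascoli theorem we may assume that $y_j$ converges uniformly
to a path $y$, and that $\gamma_j(1)$ converges to some $g_0\in\G$.
The limit satisfies
$$
     \dot y+X_{H_t}(y)=0,\qquad \mu(y)=0,\qquad y(1)=g_0y(0).
$$
Since $H$ is invariant and periodic, $y$ extends to a solution
of~(\ref{eq:per}) in $Z$.

To see that it is contractible, write $g_0=\exp(\zeta_j)\gamma_j(1)$ with
$\zeta_j\to0$. The path $\gamma(t):=\exp(t\zeta_j)\gamma_j(t)$ runs from $1$
to $g_0$, so $\gamma^{-1}y$ is a loop. Its uniform distance from $x_j$
equals that of $\exp(-t\zeta_j)y$ from $y_j$, which tends to zero. Hence
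$\gamma^{-1}y$ is contractible when $j$ is large. Finally, deform $\gamma$
with fixed endpoints to a smooth path which is constant near $0$ and $1$,
and extend it by $\gamma(t+1):=g_0\gamma(t)$.
\end{proof}

Lemma~\ref{le:free} has a further consequence, if one is willing to quote a
much deeper result. Fukaya--Ono~\cite{FO} and Liu--Tian~\cite{LT} proved that
a nondegenerate $1$-periodic Hamiltonian system on a closed symplectic
manifold has at least as many contractible $1$-periodic orbits as the sum of
the rational Betti numbers. By approximation, every $1$-periodic Hamiltonian
system on such a manifold has at least one. This was not used above.
It yields the following statement, which is Conjecture~8.7 of~\cite{CGMS}.

\begin{corollary}\label{cor:conj}
Let $\G$ be any compact Lie group, assume only $(H1)$, and let
$\tau\in\mu(M)$ be arbitrary. Then $\mu^{-1}(\tau)$ contains a contractible
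relative periodic orbit of $H$.
\end{corollary}

\begin{proof}
Let $\Oo$ be the adjoint orbit of $\tau$, with the symplectic form for which
$q\mapsto-q$ is a moment map. The moment map $(x,q)\mapsto\mu(x)-q$ on
$M\times\Oo$ has a nonempty compact zero set. Apply Lemma~\ref{le:free} to
it and to the pullback of $H$. We obtain a zero set $Z'$ with a free action
of $\G'$, and the reduced system on the closed symplectic manifold $Z'/\G'$
has a contractible $1$-periodic orbit. Lift a disc bounding this orbit
to $Z'$. The $M$-component $x$ of its boundary is contractible,
solves~(\ref{eq:loop}) for some loop $\xi$, and satisfies $\mu(x(t))\in\Oo$.
Along the corresponding relative periodic orbit $\mu$ is constant, with
value in $\Oo$. So an element of $\G$ moves this orbit into $\mu^{-1}(\tau)$.
\end{proof}


\appendix

\section{Bubbling}\label{app:bubble}

In this appendix $s+it$ is the standard coordinate on $\C$. We quote two
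results from~\cite[Appendix~B and Theorem~4.1.2]{MS}. The first is the
Calder\'on--Zygmund inequality
$\|d\phi\|_{L^4}\le\kappa\|\p_s\phi+i\p_t\phi\|_{L^4}$, which holds with a
fixed constant $\kappa$ for all compactly supported
$\phi\in W^{1,4}(\C,\C^n)$. The second says that a $J$-holomorphic map
$\C\to M$ of class $W^{1,4}_{\rm loc}$, with finite energy and relatively
compact image, is smooth and extends to a $J$-holomorphic sphere.
Under $(H3)$ such a map is constant, since its energy is its symplectic area.

\begin{lemma}\label{le:bubble}
Assume $(H3)$ and let $U\subset\C$ be open. Let
$w_j\in W^{1,4}_{\rm loc}(U,M)$ take values in the compact set $M_0$.
Suppose that $dw_j$ is bounded in $L^2$ and that
$e_j:=\p_sw_j+J\p_tw_j$ is bounded in $L^\infty$.
\begin{description}
\item[(i)]
A subsequence of $w_j$ converges locally uniformly.
\item[(ii)]
If $w_j$ and $e_j$ converge locally uniformly, then $w_j$ converges in
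$W^{1,4}_{\rm loc}$.
\end{description}
\end{lemma}

\begin{proof}
Cover $M_0$ by finitely many relatively compact coordinate charts in which
$|J-i|\le1/(2\kappa)$. Choose $\delta>0$ so that every subset of $M_0$ of
diameter at most $\delta$ lies in one of them. Call an open disc
{\bf small} for a map if its image has diameter at most $\delta$.
If $\phi$ has compact support in a disc which $w_j$ maps into one of the
charts, the Calder\'on--Zygmund inequality gives
\begin{equation}\label{eq:CZ}
     \|d\phi\|_{L^4}\le2\kappa\|\p_s\phi+J(w_j)\p_t\phi\|_{L^4}.
\end{equation}
Take $\phi=\beta w_j$ with a cutoff function $\beta$. Then the expression on
the right is $\beta e_j+(\p_s\beta+J(w_j)\p_t\beta)w_j$, which is bounded.
So a small disc of given radius yields a uniform $W^{1,4}$-bound, and hence a
uniform H\"older bound, on the concentric disc of half the radius.

Assertion~(i) is local. We may assume that $U$ contains the closed unit disc,
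and must prove equicontinuity near $0$. Let $r_j\in(0,1/2]$ be the largest
number such that all the discs $B(z,r_j(1-|z|))$ with $|z|<1$ are small
for $w_j$. It suffices to show that $\inf r_j>0$. If not, we may assume
$r_j\to0$ and choose $z_j$ such that $B(z_j,2\rho_j)$ is not small, where
$\rho_j:=r_j(1-|z_j|)$. Put
$$
     v_j(z):=w_j(z_j+\rho_jz),\qquad |z|<1/r_j.
$$
If $|z|\le1/(2r_j)$ then $1-|z_j+\rho_jz|\ge(1-|z_j|)/2$, and so $B(z,1/2)$
is small for $v_j$. Moreover, $\p_sv_j+J\p_tv_j$ tends to zero uniformly.
Hence a subsequence of $v_j$ converges, locally uniformly and weakly in
$W^{1,4}_{\rm loc}$, to a $J$-holomorphic map $v:\C\to M_0$. It has finite
energy, because the $L^2$-norm of the derivative is invariant under scaling.
So $v$ is constant. But $v_j(B(0,2))$ has diameter greater than $\delta$ for
every $j$, a contradiction.

To prove~(ii), note that each point has a neighbourhood which all $w_j$ with
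$j$ large map into a single chart, and on which they are bounded in $W^{1,4}$.
There
$$
     (\p_s+J(w_j)\p_t)(w_j-w_k)=e_j-e_k+\bigl(J(w_k)-J(w_j)\bigr)\p_tw_k
$$
tends to zero in $L^4$ as $j,k\to\infty$. By~(\ref{eq:CZ}) with
$\phi=\beta(w_j-w_k)$, the sequence is Cauchy in $W^{1,4}_{\rm loc}$.
\end{proof}


\begin{thebibliography}{99}
\small

\bibitem{AS} M.~Abouzaid, P.~Seidel,
An open string analogue of Viterbo functoriality,
{\it Geom.~Topol.} {\bf 14} (2010), 627--718.

\bibitem{BREDON} G.E.~Bredon,
{\it Introduction to Compact Transformation Groups},
Academic Press, 1972.

\bibitem{CGMS} K.~Cieliebak, A.R.~Gaio, I.~Mundet i Riera, D.A.~Salamon,
The symplectic vortex equations and invariants of Hamiltonian group actions,
{\it J.~Symplectic Geom.} {\bf 1} (2002), 543--645, arXiv:math/0111176.

\bibitem{CGS} K.~Cieliebak, A.R.~Gaio, D.A.~Salamon,
$J$-holomorphic curves, moment maps, and invariants of Hamiltonian
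group actions, {\it Internat.~Math.~Res.~Notices} (2000), 831--882.

\bibitem{CMS} K.~Cieliebak, I.~Mundet i Riera, D.A.~Salamon,
Equivariant moduli problems, branched manifolds, and the Euler class,
{\it Topology} {\bf 42} (2003), 641--700.

\bibitem{FR} U.~Frauenfelder,
Vortices on the cylinder, arXiv:math/0507285.

\bibitem{FO} K.~Fukaya, K.~Ono,
Arnold conjecture and Gromov--Witten invariant,
{\it Topology} {\bf 38} (1999), 933--1048.

\bibitem{GL} V.~Ginzburg, E.~Lerman,
Existence of relative periodic orbits near relative equilibria,
arXiv:math/0402264.

\bibitem{GRO} M.~Gromov,
Pseudo holomorphic curves in symplectic manifolds,
{\it Invent.~Math.} {\bf 82} (1985), 307--347.

\bibitem{GGK} V.~Guillemin, V.~Ginzburg, Y.~Karshon,
{\it Moment Maps, Cobordisms, and Hamiltonian Group Actions},
Amer.~Math.~Soc., 2002.

\bibitem{KIRWAN} F.~Kirwan,
{\it Cohomology of Quotients in Symplectic and Algebraic Geometry},
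Princeton University Press, 1984.

\bibitem{LT} G.~Liu, G.~Tian,
Floer homology and Arnold conjecture,
{\it J.~Diff.~Geom.} {\bf 49} (1998), 1--74.

\bibitem{MS} D.~McDuff, D.A.~Salamon,
{\it $J$-holomorphic Curves and Symplectic Topology}, second edition,
Colloquium Publications {\bf 52}, Amer.~Math.~Soc., 2012.

\bibitem{SL} R.~Sjamaar, E.~Lerman,
Stratified symplectic spaces and reduction,
{\it Annals of Math.} {\bf 134} (1991), 375--422.

\bibitem{UHL} K.~Uhlenbeck,
Connections with $L^p$ bounds on curvature,
{\it Comm.~Math.~Phys.} {\bf 83} (1982), 31--42.

\bibitem{WX} W.~Wu, G.~Xu,
Gauged Floer homology and spectral invariants, arXiv:1506.03349.

\bibitem{XU} G.~Xu,
Gauged Hamiltonian Floer homology I: definition of the Floer homology
groups, arXiv:1312.6923.

\bibitem{ZIL} F.~Ziltener,
The invariant symplectic action and decay for vortices,
arXiv:math/0611768.

\end{thebibliography}
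\end{document}
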